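\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inte}{\int_{\mathbb{R}^2}}

\begin{document}

\title{A short proof of concentration for almost mass critical
nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the normalized ground states of
\[
iu_t=-\Delta u+V(x)u-a|u|^qu,\qquad (t,x)\in\R\times\R^2,
\]
with a trapping potential $V$ and a fixed coupling $a$ above the critical
value of the cubic equation. Guo, Zeng and Zhou proved that, as $q\nearrow2$,
these states form a single spike with an explicit profile at a global minimum
of $V$. We give a short proof of their theorem. Completing a square in the
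energy determines the exact width of the spike, and one blow-up at a maximum
point yields the rest. No concentration-compactness, De Giorgi--Nash--Moser
theory or exponential decay of the minimizers is needed.
\end{abstract}

\section{Introduction}

This paper concerns standing waves of the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
iu_t=-\Delta u+V(x)u-a|u|^qu,\qquad (t,x)\in\R\times\R^2,
\end{equation}
where $a>0$ and $0<q<2$. At the mass critical exponent $q=2$, equation
(\ref{nls}) models a trapped attractive Bose--Einstein condensate. We assume
throughout that
\begin{equation}\label{V}
V\text{ is locally H\"older continuous},\qquad
\lim_{|x|\to\infty}V(x)=\infty,\qquad \inf_{\R^2}V=0 .
\end{equation}
Standing waves of unit mass are obtained from the minimization problem
\begin{equation}\label{min}
d_a(q):=\inf_{u\in S}E_q(u),\qquad
S:=\Big\{u\in H^1(\R^2):\ \|u\|_2=1,\ \inte Vu^2dx<\infty\Big\},
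\end{equation}
where $\|\cdot\|_2$ is the norm of $L^2(\R^2)$ and
\[
E_q(u):=\inte\big(|\nabla u|^2+Vu^2\big)dx-\frac{2a}{q+2}\inte|u|^{q+2}dx .
\]

For $q<2$, problem (\ref{min}) has a non-negative minimizer for every $a>0$,
and the limit $a\to\infty$ was studied in \cite{M,LZ}. For $q=2$, Guo and
Seiringer \cite{GS} showed that minimizers exist exactly when $a$ is below a
threshold $a^*$, and described their collapse as $a\nearrow a^*$. Guo, Zeng
and Zhou \cite{GZZ} considered the remaining way of approaching collapse, in
which $a>a^*$ is fixed and $q\nearrow2$.

To state their result we recall two classical facts. First, for $0<q\le2$
the equation
\begin{equation}\label{phi}
\Delta\phi-\frac2q\phi+\frac2q\phi^{q+1}=0\quad\text{in }\R^2
\end{equation}
has a positive radial solution $\phi_q\in H^1\cap C^2$ with $\phi_q'(r)<0$ for
$r>0$, and every non-negative solution $\phi\not\equiv0$ in $H^1(\R^2)$ is a
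translate of $\phi_q$; see \cite{GNN,K}. Put
\[
a_q^*:=\|\phi_q\|_2^q,\qquad \psi_q:=\frac{\phi_q}{\|\phi_q\|_2},\qquad
Q:=\phi_2,\qquad Q_0:=\psi_2,\qquad a^*:=\|Q\|_2^2 .
\]
Second, the sharp Gagliardo--Nirenberg inequality \cite{W} reads
\begin{equation}\label{GN}
\inte|u|^{q+2}dx\le C_q\|\nabla u\|_2^q\quad\text{if }\|u\|_2=1,
\qquad C_q:=\frac{q+2}{2a_q^*},
\end{equation}
and the Pohozaev identities \cite[Lemma 8.1.2]{C} give
\begin{equation}\label{Poh}
\|\psi_q\|_2=\|\nabla\psi_q\|_2=1,\qquad \inte\psi_q^{q+2}dx=C_q .
\end{equation}

Our purpose is to give a simpler proof of the following main result of
\cite{GZZ}.

\begin{thm}\label{thm1}
Fix $a>a^*$, assume (\ref{V}), and set $\eps_q:=(a/a_q^*)^{-1/(2-q)}$. Let
$u_q$ be a non-negative minimizer of (\ref{min}). Then every sequence
$q_k\nearrow2$ has a subsequence with the following properties. For large
$k$, the function $u_{q_k}$ has exactly one local maximum point $\bar z_k$,
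which is its global maximum point. The points $\bar z_k$ converge to some
$y_0$ with $V(y_0)=0$, and
\begin{equation}\label{limit}
\eps_{q_k}u_{q_k}(\eps_{q_k}x+\bar z_k)\longrightarrow
\frac{1}{\sqrt e\,\|Q\|_2}\,Q\Big(\frac{|x|}{\sqrt e}\Big)
\quad\text{strongly in }H^1(\R^2).
\end{equation}
\end{thm}

In \cite{GZZ} the potential is of class $C^1$, which is covered by (\ref{V}).
The proof there begins with two-sided bounds on the kinetic energy, finds a
center of concentration by Lions' vanishing lemma \cite{L}, and blows up
around it. De Giorgi--Nash--Moser theory and a barrier then give exponential
decay of the minimizers. A second blow-up is made at a maximum point, and a
further energy computation identifies the factor $\sqrt e$. Related problems
are treated along the same lines in \cite{LZW,LZ}. For $q=2$ and
$a\nearrow a^*$, Phan \cite{P} and Lewin, Nam and Rougerie \cite{LNR} use a
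shorter route, through the compactness of optimizing sequences for
(\ref{GN}). That route rests on concentration-compactness. It gives
convergence up to translations and does not control maximum points.

Our proof rests on two observations. The first is that, for an explicit
number $\tau_q$,
\[
E_q(u)\ \ge\ -\frac{2-q}{q}\tau_q^2
+\frac{2-q}{2}\big(\|\nabla u\|_2-\tau_q\big)^2+\inte Vu^2dx
\qquad\text{for all }u\in S .
\]
A truncation of $\psi_q$ attains the first term on the right up to $o(1)$.
So the exact scale and the Lagrange multiplier are known before any limit is
taken. The second is that a rescaled minimizer is bounded pointwise by a
convolution with a fixed $L^2$ kernel. This bound shows at once that a
maximum exists, that the rescaled minimizers are uniformly bounded, and that
their weak limit around \emph{any} local maximum point is nonzero. A single
blow-up therefore suffices. Besides (\ref{phi})--(\ref{Poh}), we use only
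Sobolev embeddings, the maximum principle and interior estimates for
Poisson's equation.

Several ingredients are borrowed. The comparison with the energy for $V=0$,
the use of Fatou's lemma to locate $y_0$, and the passage to strong
convergence through the mass of $Q$ come from \cite{GS,GZZ}. Rescaling at a
maximum point, and excluding a second one by the nondegeneracy of the maximum
of $Q$, go back to Ni and Takagi \cite{NT}; see also Wang \cite{Wang}.
Dominating a subsolution by its Bessel potential is a standard device.

The same estimates also give the second theorem of \cite{GZZ}, which selects
$y_0$ among the zeros of $V$. Suppose that $V$ has finitely many zeros
$x_1,\dots,x_n$ and that, for some $p>0$,
\begin{equation}\label{flat}
\lambda_i:=\lim_{x\to x_i}\frac{V(x)}{|x-x_i|^p}\in(0,\infty]
\ \text{ exists for each }i,\qquad \lambda:=\min_i\lambda_i<\infty .
\end{equation}
The flattest zeros form the set $\mathcal Z:=\{x_i:\lambda_i=\lambda\}$.

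\begin{thm}\label{thm2}
If (\ref{flat}) holds in Theorem \ref{thm1}, then $y_0\in\mathcal Z$ and
$|\bar z_k-y_0|/\eps_{q_k}\to0$.
\end{thm}

\begin{rem}
As observed in \cite{GZZ}, concentration forces symmetry breaking. Suppose
that $V(0)>0$ and that $V$ is invariant under the rotation by $2\pi/N$, where
$N\ge2$. For $q$ near $2$, a non-negative minimizer has a unique maximum
point, and this point is not the origin. Its rotations are therefore $N$
distinct minimizers.
\end{rem}

Section 2 contains the energy estimates, which are collected in Theorem
\ref{thm:energy}. In Section 3 we carry out the blow-up and prove Theorems
\ref{thm1} and \ref{thm2}. From now on $a>a^*$ is fixed, and $C$ denotes
positive constants that do not depend on $q$ near $2$.

\section{Energy Estimates}

The goal of this section is to find the exact asymptotics of the kinetic
energy and of the Lagrange multiplier of $u_q$. By (\ref{GN}), (\ref{Poh})
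and H\"older's inequality,
\[
\inte Q_0^{q+2}dx\le C_q=\inte\psi_q^{q+2}dx
\le\Big(\inte\psi_q^4dx\Big)^{q/2}\le C_2^{q/2}.
\]
Both ends tend to $C_2$ as $q\nearrow2$, so $a_q^*\to a^*$. Define
\begin{equation}\label{tau}
\tau_q:=\Big(\frac{qa}{2a_q^*}\Big)^{\frac1{2-q}},\qquad
\tilde d_a(q):=\Big(1-\frac2q\Big)\tau_q^2,\qquad\text{so that}\quad
\frac{2a}{q+2}\,C_q\tau_q^q=\frac2q\,\tau_q^2 .
\end{equation}
Since $qa/(2a_q^*)\to a/a^*>1$, the number $\tau_q$ grows exponentially in
$1/(2-q)$. In particular,
\begin{equation}\label{large}
(2-q)\tau_q^2\to\infty\quad\text{as }q\nearrow2 .
\end{equation}

\begin{lem}\label{lem:lower}
For all $q\in(0,2)$ and $u\in S$,
\[
E_q(u)-\tilde d_a(q)\ge\frac{2-q}{2}\big(\|\nabla u\|_2-\tau_q\big)^2
+\inte Vu^2dx .
\]
\end{lem}

\noindent{\bf Proof.} Put $\theta=q/2$ and $t=\|\nabla u\|_2/\tau_q$. By
(\ref{GN}), (\ref{tau}) and the concavity inequality
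$t^\theta\le\theta t+1-\theta$,
\begin{align*}
\frac1{\tau_q^2}\Big(E_q(u)-\inte Vu^2dx\Big)
&\ge t^2-\frac{t^{2\theta}}{\theta}
\ge t^2-\frac{(\theta t+1-\theta)^2}{\theta}\\
&=1-\frac1\theta+(1-\theta)(t-1)^2 .
\end{align*}
Multiplying by $\tau_q^2$ gives the claim. \qed

\medskip
For the matching upper bound we need a trial function with compact support,
because $V$ may grow arbitrarily fast. We get one by lowering the graph of
$\psi_q$. This does not increase the gradient, so no pointwise estimate of
$\nabla\psi_q$ is required.

\begin{lem}\label{lem:upper}
Let $V(x_0)=0$ and write $\tau=\tau_q$. Then, as $q\nearrow2$,
\begin{equation}\label{upper}
d_a(q)-\tilde d_a(q)\le(1+o(1))\int_{|x|<\sqrt\tau}
V\Big(x_0+\frac x\tau\Big)\psi_q^2\,dx+C\tau^2e^{-\sqrt\tau/2},
\end{equation}
and the right-hand side tends to $0$.
\end{lem}

\noindent{\bf Proof.} Take $q\ge1$ so close to $2$ that $a_q^*\le a$, and
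write $\psi=\psi_q$. As $\psi$ is radially decreasing and $\|\psi\|_2=1$, we
have $\psi(x)\le1/|x|$. Hence for $|x|\ge R:=1+2a$ we have $\psi\le1$ and
$a_q^*\psi^q\le\frac12$, and (\ref{phi}) gives
\[
\Delta\psi=\frac2q\big(1-a_q^*\psi^q\big)\psi\ge\frac12\psi .
\]
The function $b=e^{(R-|x|)/2}$ satisfies $\Delta b\le\frac12b$ there. The
difference $\psi-b$ is non-positive on $|x|=R$ and tends to $0$ at infinity,
so the maximum principle yields
\begin{equation}\label{decay}
\psi_q(x)\le e^{(R-|x|)/2}\quad\text{for }|x|\ge R .
\end{equation}
Together with (\ref{Poh}), this shows that $\inte\psi\,dx\le C$ and
$\inte\psi^{q+1}dx\le1+C_q\le C$.

Let $\delta\le Ce^{-\sqrt\tau/2}$ be the value of $\psi$ on the circle
$|x|=\sqrt\tau$, and set $v=(\psi-\delta)_+$. Then $v$ vanishes for
$|x|\ge\sqrt\tau$, and $0\le v\le\psi$, $|\nabla v|\le|\nabla\psi|$.
Integrating $v^r\ge\psi^r-r\delta\psi^{r-1}$ for $r=2$ and $r=q+2$, we obtain
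\[
1-C\delta\le m:=\|v\|_2^2\le1,\qquad \inte v^{q+2}dx\ge C_q(1-C\delta).
\]
The function $u(x)=m^{-1/2}\tau\,v(\tau(x-x_0))$ belongs to $S$, and by
(\ref{tau}),
\[
E_q(u)\le\frac{\tau^2}{m}-\frac2q\tau^2(1-C\delta)
+\frac1m\int_{|x|<\sqrt\tau}V\Big(x_0+\frac x\tau\Big)\psi^2dx .
\]
This proves (\ref{upper}). The last integral is at most the maximum of $V$ on
$\{|x-x_0|\le\tau^{-1/2}\}$, which tends to $0$. \qed

\medskip
A non-negative minimizer $u_q$ solves the Euler--Lagrange equation
\begin{equation}\label{EL}
-\Delta u_q+(V+\omega_q)u_q=a\,u_q^{q+1}\quad\text{in }\R^2
\end{equation}
for some $\omega_q\in\R$. It is of class $C^2$ by interior regularity, and it
is positive by the strong maximum principle.

\begin{thm}\label{thm:energy}
As $q\nearrow2$,
\[
\inte Vu_q^2dx\to0,\qquad \frac{\|\nabla u_q\|_2}{\tau_q}\to1,\qquad
\frac{\omega_q}{\tau_q^2}\to1 .
\]
\end{thm}

\noindent{\bf Proof.} Lemmas \ref{lem:lower} and \ref{lem:upper} give
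\begin{equation}\label{squeeze}
0\le\frac{2-q}{2}\big(\|\nabla u_q\|_2-\tau_q\big)^2+\inte Vu_q^2dx
\le d_a(q)-\tilde d_a(q)\to0 .
\end{equation}
In view of (\ref{large}), the first two limits follow. Moreover,
$d_a(q)/\tau_q^2=1-\frac2q+o(1)\to0$. Testing (\ref{EL}) with $u_q$ and using
$E_q(u_q)=d_a(q)$ to eliminate the nonlinear term, we find
\[
\omega_q=\frac q2\inte\big(|\nabla u_q|^2+Vu_q^2\big)dx-\frac{q+2}{2}\,d_a(q).
\]
Division by $\tau_q^2$ gives the third limit. \qed

\section{Concentration and Symmetry Breaking}

In this section we prove Theorems \ref{thm1} and \ref{thm2}. Given
$q_k\nearrow2$, we write $u_k$, $\tau_k$, $\eps_k$ for $u_{q_k}$,
$\tau_{q_k}$, $\eps_{q_k}$. For any points $z_k\in\R^2$, put
\begin{equation}\label{wk}
w_k(x):=\frac1{\tau_k}u_k\Big(z_k+\frac{x}{\tau_k}\Big),\qquad
V_k(x):=V\Big(z_k+\frac x{\tau_k}\Big).
\end{equation}
By Theorem \ref{thm:energy},
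\begin{equation}\label{norms}
\|w_k\|_2=1,\qquad\|\nabla w_k\|_2\to1,\qquad\inte V_kw_k^2dx\to0,
\end{equation}
and (\ref{EL}) becomes
\begin{equation}\label{eqk}
-\Delta w_k+\big(\mu_k+\tau_k^{-2}V_k\big)w_k=c_kw_k^{q_k+1},
\end{equation}
where $\mu_k:=\omega_{q_k}/\tau_k^2\to1$ and $c_k:=2a^*_{q_k}/q_k\to a^*$.
The limiting equation is
\begin{equation}\label{eq0}
-\Delta w+w=a^*w^3\quad\text{in }\R^2 .
\end{equation}
Its non-negative solutions $w\not\equiv0$ in $H^1(\R^2)$ are the translates
of $Q_0$.

\begin{lem}\label{lem:blow}
For large $k$, the function $u_k$ attains its maximum. If $z_k$ is any local
maximum point of $u_k$, then along a subsequence $z_k\to y_0$ with
$V(y_0)=0$, and $w_k\to Q_0$ in $H^1(\R^2)$ and in $C^2_{loc}(\R^2)$.
\end{lem}

\noindent{\bf Proof.} \emph{Step 1: A pointwise bound.} In this step the
points $z_k$ are arbitrary. Let $G$ be the kernel of $(1-\Delta)^{-1}$. It
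belongs to $L^2(\R^2)$, because its Fourier transform is a multiple of
$(1+|\xi|^2)^{-1}$. By (\ref{norms}) and the Sobolev embedding,
\[
f_k:=w_k+c_kw_k^{q_k+1}\le C(w_k+w_k^3)
\]
is bounded in $L^2(\R^2)$. Thus $h_k:=G*f_k$ lies in $H^2(\R^2)$, and so it is
continuous and tends to $0$ at infinity. For large $k$ we have $\mu_k>0$, and
(\ref{eqk}) gives $(1-\Delta)(w_k-h_k)\le0$ in the sense of distributions. By
density, this inequality may be tested with any non-negative function in
$H^1(\R^2)$. Taking $(w_k-h_k)_+$, we get $(w_k-h_k)_+=0$. Hence
\begin{equation}\label{point}
0<w_k\le G*f_k\le\|G\|_2\|f_k\|_2\le C .
\end{equation}
In particular $u_k$ tends to $0$ at infinity and attains its maximum.

\medskip
\noindent\emph{Step 2: The weak limit and the location.} Now let $z_k$ be a
local maximum point of $u_k$. Then $\Delta w_k(0)\le0$, so that
$c_kw_k(0)^{q_k}\ge\mu_k$ by (\ref{eqk}). Along a subsequence,
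$w_k\to w\ge0$ weakly in $H^1(\R^2)$ and almost everywhere. The functions
$f_k$ are bounded in $L^2$ and converge almost everywhere to $f:=w+a^*w^3$,
so they converge to $f$ weakly in $L^2$. Evaluating (\ref{point}) at the
origin gives
\[
(G*f)(0)=\lim_{k\to\infty}(G*f_k)(0)\ge\liminf_{k\to\infty}w_k(0)
\ge(a^*)^{-1/2}>0 .
\]
Therefore $w\not\equiv0$.

Along a further subsequence, either $|z_k|\to\infty$ or $z_k\to y_0\in\R^2$.
Accordingly $V_k$ converges pointwise to the constant $\ell=\infty$ or
$\ell=V(y_0)$. Fatou's lemma and (\ref{norms}) give $\ell\,\|w\|_2^2=0$.
Hence $z_k\to y_0$ and $V(y_0)=0$.

\medskip
\noindent\emph{Step 3: Strong convergence.} Near $y_0$ the potential is of
class $C^\alpha$ for some $\alpha\in(0,1)$, so $\tau_k^{-2}V_k\to0$ in
$C^\alpha_{loc}$. By (\ref{eqk}) and (\ref{point}), $w_k$ and $\Delta w_k$ are
locally uniformly bounded. The interior gradient estimate
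\cite[Theorem 3.9]{GT} then bounds $w_k$ in $C^1_{loc}$. Thus $\Delta w_k$ is
bounded in $C^\alpha_{loc}$, and the Schauder estimate
\cite[Theorem 4.6]{GT} bounds $w_k$ in $C^{2,\alpha}_{loc}$. It follows that
$w_k\to w$ in $C^2_{loc}$, that $w$ solves (\ref{eq0}), and that
$\nabla w(0)=0$. So $w$ is a translate of $Q_0$ with a critical point at the
origin, which means that $w=Q_0$. Finally, by (\ref{norms}) and (\ref{Poh}),
the $H^1$ norm of $w_k$ converges to that of $Q_0$. The weak convergence in
$H^1$ is therefore strong. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.} Apply Lemma \ref{lem:blow} with
$z_k=\bar z_k$ a global maximum point of $u_k$, and pass to the subsequence
it provides. Then $\bar z_k\to y_0$ and $V(y_0)=0$. Since
\[
\beta_k:=\tau_k\eps_k=\Big(\frac{q_k}{2}\Big)^{\frac1{2-q_k}}\to e^{-1/2}
\]
and dilations act continuously on $H^1(\R^2)$, we have
\[
\eps_ku_k(\eps_kx+\bar z_k)=\beta_kw_k(\beta_kx)\to
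e^{-1/2}Q_0\big(e^{-1/2}x\big)\quad\text{in }H^1(\R^2).
\]
This is (\ref{limit}).

Suppose that, for infinitely many $k$, the function $u_k$ has another local
maximum point $\bar z_k+\zeta_k/\tau_k$, where $\zeta_k\neq0$. Lemma
\ref{lem:blow} applies to these points too, so along a subsequence both $w_k$
and $w_k(\cdot+\zeta_k)$ converge to $Q_0$ in $L^2$. Hence
$\|Q_0(\cdot+\zeta_k)-Q_0\|_2\to0$. The function
$\zeta\mapsto\|Q_0(\cdot+\zeta)-Q_0\|_2$ is continuous, vanishes only at $0$
and tends to $\sqrt2$ at infinity, so $\zeta_k\to0$. On the other hand,
(\ref{Poh}) gives $a^*Q_0(0)^2\ge a^*\inte Q_0^4dx=2$. By radial symmetry and
(\ref{eq0}), the Hessian
\[
D^2Q_0(0)=\tfrac12\,Q_0(0)\big(1-a^*Q_0(0)^2\big)\,\mathrm{Id}
\]
is negative definite. As $w_k\to Q_0$ in $C^2_{loc}$, there is a fixed ball
around the origin on which $w_k$ is strictly concave for all large $k$. This
ball cannot contain the two critical points $0$ and $\zeta_k$. The
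contradiction completes the proof. \qed

\medskip
It remains to locate $y_0$ under the assumption (\ref{flat}). As in
\cite{GS,GZZ}, this is done by comparing two estimates of the potential
energy.

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.} Set
$I(\xi):=\inte|x+\xi|^pQ_0^2dx$. Since $I$ is even and $Q_0$ is strictly
decreasing in $|x|$, for $\xi\ne0$ we have
\begin{equation}\label{strict}
2\big(I(\xi)-I(0)\big)=\inte\big(|x+\xi|^p-|x|^p\big)
\big(Q_0^2(x)-Q_0^2(x+\xi)\big)dx>0 .
\end{equation}

The functions $\psi_q$ are bounded in $H^1$ and obey (\ref{decay}). By
Rellich's theorem they are precompact in $L^2\big((1+|x|^p)dx\big)$ as
$q\nearrow2$. By (\ref{phi}), every limit is a non-negative radial $H^1$
solution of (\ref{eq0}) with unit mass, and so equals $Q_0$. Thus
$\inte|x|^p\psi_q^2dx\to I(0)$. Choose $x_0\in\mathcal Z$ in (\ref{upper}).
On $|x|<\sqrt\tau$ we have $\tau^pV(x_0+x/\tau)\le(\lambda+o(1))|x|^p$
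uniformly, so (\ref{squeeze}) yields
\begin{equation}\label{fine}
\limsup_{k\to\infty}\inte\tau_k^pV_kw_k^2dx
=\limsup_{k\to\infty}\tau_k^p\inte Vu_k^2dx\le\lambda I(0).
\end{equation}
Here $V_k$ and $w_k$ are given by (\ref{wk}) with $z_k=\bar z_k$.

Write $y_0=x_j$ and $\xi_k:=\tau_k(\bar z_k-x_j)$. For fixed $x\neq-\xi_k$,
\[
\tau_k^pV_k(x)=\frac{V(y_k)}{|y_k-x_j|^p}\,|x+\xi_k|^p,\qquad
y_k:=\bar z_k+\frac x{\tau_k}\to x_j ,
\]
and the quotient tends to $\lambda_j\ge\lambda>0$. By Fatou's lemma and
(\ref{fine}), no subsequence of $|\xi_k|$ tends to infinity, and every limit
point $\xi$ of $\{\xi_k\}$ satisfies $\lambda_jI(\xi)\le\lambda I(0)$. In view
of (\ref{strict}), this forces $\lambda_j=\lambda$ and $\xi=0$. Hence
$y_0\in\mathcal Z$ and $|\bar z_k-y_0|/\eps_k=|\xi_k|/\beta_k\to0$. \qed

\begin{thebibliography}{99}

\bibitem{C} T. Cazenave, Semilinear Schr\"odinger Equations, Courant Lecture
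Notes in Mathematics 10, AMS, 2003.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, {\em Symmetry of positive
solutions of nonlinear elliptic equations in $\R^n$}, Adv. in Math. Suppl.
Stud. {\bf 7A}, Academic Press, 1981, 369--402.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential
Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{GS} Y. J. Guo and R. Seiringer, {\em On the mass concentration for
Bose--Einstein condensates with attractive interactions}, Lett. Math. Phys.
{\bf 104} (2014), 141--156.

\bibitem{GZZ} Y. J. Guo, X. Y. Zeng and H.-S. Zhou, {\em Concentration
behavior of standing waves for almost mass critical nonlinear Schr\"odinger
equations}, J. Differential Equations {\bf 256} (2014), 2079--2100;
arXiv:1312.5810.

\bibitem{K} M. K. Kwong, {\em Uniqueness of positive solutions of
$\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. {\bf 105} (1989),
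243--266.

\bibitem{LNR} M. Lewin, P. T. Nam and N. Rougerie, {\em Blow-up profile of
rotating 2D focusing Bose gases}, arXiv:1802.01854.

\bibitem{LZ} S. Li and X. Zhu, {\em Mass concentration and local uniqueness
of ground states for $L^2$-subcritical nonlinear Schr\"odinger equations},
arXiv:1803.10395.

\bibitem{LZW} Y. Li, D. Zhao and Q. Wang, {\em Concentration behavior of
nonlinear Hartree-type equation with almost mass critical exponent},
arXiv:1811.11350.

\bibitem{L} P.-L. Lions, {\em The concentration-compactness principle in the
calculus of variations. The locally compact case II}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire {\bf 1} (1984), 223--283.

\bibitem{M} M. Maeda, {\em On the symmetry of the ground states of nonlinear
Schr\"odinger equation with potential}, Adv. Nonlinear Stud. {\bf 10} (2010),
895--925.

\bibitem{NT} W.-M. Ni and I. Takagi, {\em On the shape of least-energy
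solutions to a semilinear Neumann problem}, Comm. Pure Appl. Math. {\bf 44}
(1991), 819--851.

\bibitem{P} T. V. Phan, {\em Existence and blow-up of attractive
Gross--Pitaevskii minimizers with general bounded potentials},
arXiv:1808.08918.

\bibitem{Wang} X. F. Wang, {\em On concentration of positive bound states of
nonlinear Schr\"odinger equations}, Comm. Math. Phys. {\bf 153} (1993),
229--244.

\bibitem{W} M. I. Weinstein, {\em Nonlinear Schr\"odinger equations and sharp
interpolation estimates}, Comm. Math. Phys. {\bf 87} (1983), 567--576.

\end{thebibliography}
\end{document}
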